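# Elementary proofs of the τ-tilting finiteness and g-tameness theorems for incidence algebras and concealed algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Børve, Grevstad and Rundsveen proved that τ-tilting finite incidence algebras are representation-finite, and that wild concealed algebras are not g-tame. We give short proofs of both theorems over an arbitrary field. The first is an induction on the poset that uses almost split sequences and no classification. The second is a dimension count for maps between projective modules. It needs no reduction to hyperbolic type, no root systems and no wall-and-chamber theory.

## 1. Introduction

Throughout, $k$ is a field, and algebras and left modules are finite-dimensional over $k$. We write $\hom(X,Y)=\dim_k\operatorname{Hom}(X,Y)$. The incidence algebra of a finite poset $S$ is denoted $kS$. Subposets carry the induced order.

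An algebra $A$ is *τ-tilting finite* if, up to isomorphism, it has finitely many indecomposable modules $M$ that are *τ-rigid*, meaning $\operatorname{Hom}(M,\tau M)=0$. It is *g-tame* if its g-vector fan is dense in $K_0(\operatorname{proj}A)_{\mathbb R}$.

A finite acyclic quiver $Q$ is *wild* if some component is neither Dynkin nor Euclidean. A *wild concealed algebra* is an algebra $\operatorname{End}_{kQ}(T)^{\mathrm{op}}$, where $Q$ is wild and $T$ is a postprojective tilting $kQ$-module.

We prove the main results of [BGR].

**Theorem A.** *For any field $k$ and any finite poset $S$, the algebra $kS$ is τ-tilting finite if and only if it is representation-finite.*

**Theorem B.** *Over any field, a wild concealed algebra is not g-tame. Neither is any algebra with a wild concealed factor algebra.*

**Corollary C.** *If $k$ is algebraically closed and $S$ is a finite simply connected poset, then $kS$ is g-tame if and only if it is tame.*

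### Previous proofs

In [BGR], Theorem A is deduced from Loupias's classification of minimal representation-infinite posets [Lo], the Happel–Vossieck list of tame concealed algebras [HV], and the brick criterion of [DIJ].

Over an algebraically closed field, Theorem A is also a case of an earlier theorem of Aihara, Honma, Miyamoto and Wang on locally hereditary algebras [AHMW, §4]. They reduce to strongly simply connected algebras and apply Wang's theorem [W], which rests on Bongartz's criterion for finite type [Bo]. They also treat algebras with the separation condition, by quoting the existence of a postprojective component.

For path algebras, Theorem B is due to Hille [Hi]; see also [Y]. The only proof I know for concealed algebras is that of [BGR], over an algebraically closed field. It has four stages:

1. It reduces to hyperbolic type, using Happel–Unger [HU] and a separate analysis of Auslander–Reiten quivers of type $\tilde{\tilde{\mathbb A}}$.
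2. It applies Kac's description of the roots of hyperbolic quivers.
3. It uses Asai's wall-and-chamber theorem to produce walls.
4. It transports those walls through the Brenner–Butler equivalences.

### What is new

We replace all four stages by the following criterion. Its proof is linear algebra, and it applies directly to every wild concealed algebra.

**Criterion.** *Suppose that a factor algebra $B$ of $A$ has a module $N$ with $\operatorname{pd}_BN\le1$ and $\dim\operatorname{Ext}^1_B(N,N)>\dim\operatorname{End}_B(N)$. Then $A$ is not g-tame.*

This also removes the hypothesis on the field from Theorem B.

For Theorem A, we start as in [AHMW] by excluding a Euclidean configuration. We then adapt the classical separation argument of [BL] and [Bo]; see [ASS, IX.4]. That argument becomes very short here, because every indecomposable projective $kS$-module embeds in the projective at a minimal element. We need no list, no theory of simple connectedness and no existence theorem for postprojective components.

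Theorems A and B use only textbook facts on almost split sequences and path algebras [ARS, ASS], together with the description of τ-rigidity in §2. Corollary C additionally uses the same two published theorems on tame algebras as [BGR]. They are stated in §6, and we do not reprove them.

## 2. Rigid maps

Call a map $f\colon P_1\to P_0$ between projective $A$-modules *rigid* if the linear map
$$
\operatorname{End}(P_1)\oplus\operatorname{End}(P_0)\longrightarrow\operatorname{Hom}(P_1,P_0),\qquad(\alpha,\beta)\longmapsto f\alpha+\beta f \tag{1}
$$
is surjective. This says that $f$ is a two-term presilting complex. If $f$ is rigid, then so is $f^{\oplus n}$, as one checks entry by entry. The *class* of $f$ is $[f]=[P_0]-[P_1]\in K_0(\operatorname{proj}A)$.

We use the following fact [AIR, Lemmas 3.4 and 3.5]. Let $f\colon P_1\to P_0$ be a minimal projective presentation of $M$, and let $P$ be projective. Then $(M,P)$ is a τ-rigid pair, meaning $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$, if and only if $(f,0)\colon P_1\oplus P\to P_0$ is rigid.

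By definition, the class of this map is the g-vector of the pair. Each cone of the g-vector fan is spanned by the g-vectors of the indecomposable summands of a τ-rigid pair. We record two consequences.

**(R1)** *If $kS$ is τ-tilting finite, then so is $kS'$ for every subposet $S'\subseteq S$.*

The indecomposable maps between projectives are the minimal presentations of indecomposable modules, together with finitely many maps of the forms $P\to0$ and $\mathrm{id}_P$. So an algebra is τ-tilting finite exactly when it has finitely many indecomposable rigid maps up to isomorphism. This property passes from $A=kS$ to $kS'=eAe$, where $e=\sum_{x\in S'}e_x$, because $\operatorname{proj}eAe$ is equivalent to the full subcategory $\operatorname{add}Ae$ of $\operatorname{proj}A$.

**(R2)** *Let $A$ be g-tame. Let $U\subseteq K_0(\operatorname{proj}A)_{\mathbb R}$ be nonempty, open and closed under multiplication by positive integers. Then $U$ contains the class of a rigid map.*

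Indeed, $U$ meets a cone of the fan. It therefore contains a nonnegative rational combination of the generators of that cone, and hence a nonnegative integral one. The latter is the g-vector of a τ-rigid pair, possibly with repeated summands.

## 3. Proof of Theorem A

A *path* is a sequence of nonzero non-isomorphisms between indecomposable modules; its composite may be zero. The *height* $\operatorname{ht}X\in\mathbb N\cup\{\infty\}$ of an indecomposable module $X$ is the supremum of the lengths of the paths ending at $X$. It has three immediate properties.

**(H1)** If $X\to Y$ is a nonzero map between indecomposables and $\operatorname{ht}Y<\infty$, then either the map is an isomorphism or $\operatorname{ht}X<\operatorname{ht}Y$.

**(H2)** Let $E\to Z$ be minimal right almost split, so that $E=\operatorname{rad}Z$ if $Z$ is projective. If all indecomposable summands of $E$ have finite height, then so does $Z$. Indeed, a nonzero non-isomorphism from an indecomposable $X$ to $Z$ factors through $E$, so $\operatorname{ht}X$ is at most the largest of these heights.

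**(H3)** A module $X$ of finite height is τ-rigid. Indeed, if $X$ is not projective, its almost split sequence gives $\operatorname{ht}\tau X<\operatorname{ht}X$. Hence $\operatorname{Hom}(X,\tau X)=0$ by (H1).

The first lemma is a form of Auslander's finite-component argument; compare [M, Remark 2.9].

**Lemma 1.** *Let $A$ be τ-tilting finite, and suppose that all indecomposable projectives have finite height. Then all indecomposables have finite height, and $A$ is representation-finite.*

*Proof.* Let $\mathcal D$ be the set of isomorphism classes of indecomposables of finite height. It is finite by (H3).

We show by induction on $\operatorname{ht}X$ that if $X\in\mathcal D$ and $X\to Z$ is irreducible with $Z$ indecomposable, then $Z\in\mathcal D$. For projective $Z$ this is the hypothesis. Otherwise, take the almost split sequence $0\to\tau Z\to E\to Z\to0$. Since $X$ is a summand of $E$, we have $\operatorname{ht}\tau Z<\operatorname{ht}X$. The induction hypothesis for $\tau Z$ puts all indecomposable summands of $E$ in $\mathcal D$. So $Z\in\mathcal D$ by (H2).

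Now let $Y$ be any indecomposable. Some indecomposable projective maps nontrivially to $Y$, so we can choose $X\in\mathcal D$ of largest height admitting a nonzero map $u\colon X\to Y$. If $u$ were not an isomorphism, it would factor through the minimal left almost split map $X\to E'$. Some indecomposable summand of $E'$ would then map nontrivially to $Y$. That summand lies in $\mathcal D$ and has larger height than $X$, a contradiction. Hence $Y\in\mathcal D$. ∎

We regard $kS$-modules as functors from $S$ to vector spaces. Connectedness of a poset refers to its comparability graph. For an upward closed subset $V$, let $k_V$ be the module that is $k$ on $V$, with identity maps, and zero elsewhere. It is indecomposable when $V$ is connected. The indecomposable projectives are $P(x)=k_{S_{\ge x}}$, and
$$
\operatorname{rad}P(x)=\bigoplus_V k_V,
$$
where $V$ runs over the components of $S_{>x}$.

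**Lemma 2.** *Let $kS$ be τ-tilting finite and let $a\in S$ be minimal. Then distinct components of $S_{>a}$ lie in distinct components of $S\setminus\{a\}$.*

*Proof.* Suppose not. In the comparability graph of $S\setminus\{a\}$, take a shortest walk $x_0,\dots,x_n$ whose ends lie in different components of $S_{>a}$. Then $n\ge2$. By minimality, the walk has no repeated vertex, no chord and no interior vertex in $S_{>a}$. Since $a$ is minimal, the comparability graph of $C=\{a,x_0,\dots,x_n\}$ is a cycle of length at least four.

In particular, $C$ has no three-element chain. So the radical of each projective $kC$-module is a sum of simple projectives, and these have height zero. By (H2), (R1) and Lemma 1, the algebra $kC$ is representation-finite.

On the other hand, a $kC$-module is a representation of the cycle subject to no relations. Put $k^m$ at every vertex, a nilpotent Jordan block on one edge, and identities on the other edges. The endomorphism ring is $k[t]/(t^m)$, so this module is indecomposable for every $m\ge1$. This is a contradiction. ∎

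*Proof of Theorem A.* A representation-finite algebra is clearly τ-tilting finite. Conversely, let $kS$ be τ-tilting finite. We prove by induction on $|S|$ that every indecomposable $kS$-module has finite height. By (H3), this gives the theorem. The empty poset is trivial.

By Lemma 1, it suffices to treat the projectives. Each $P(x)$ embeds in $P(a)$ for some minimal $a\le x$. By (H1) and (H2), it therefore suffices to show that $R=k_V$ has finite height whenever $a$ is minimal and $V$ is a component of $S_{>a}$.

Put $S'=S\setminus\{a\}$, and identify $kS'$-modules with the $kS$-modules that vanish at $a$. By (R1) and induction, $R$ has finite height over $kS'$. So it is enough to show that *every path of $kS$-modules ending at $R$ consists of $kS'$-modules.*

Suppose that some path does not, and let $Y$ be its last term with $Y_a\ne0$. The rest of the path is
$$
Y\xrightarrow{\,u\,}X\to\cdots\to R,
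$$
where $X,\dots,R$ are $kS'$-modules and possibly $X=R$. Let $Y'\subsetneq Y$ be the submodule obtained by replacing $Y_a$ with zero. Since $X_a=0$, the map $u$ is nonzero on some indecomposable summand $Z$ of $Y'$. Let $p\colon Y'\to Z$ be a projection onto it.

We claim that $\operatorname{Hom}(\operatorname{rad}P(a),Z)\neq0$. Each $y\in Y_a$ defines a map $P(a)\to Y$, which restricts to $\operatorname{rad}P(a)\to Y'$. If the claim failed, $p$ would kill all these restrictions, and hence the image of $Y_a\to Y_x$ for every $x>a$. Then $p$ would extend by zero to a retraction $Y\to Z$. This is impossible, because $Y$ is indecomposable and $Z\ne Y$.

Thus, for some component $V'$ of $S_{>a}$, there are nonzero maps between indecomposable $kS'$-modules
$$
k_{V'}\to Z\xrightarrow{\,u|_Z\,}X\to\cdots\to R=k_V .
$$
All these modules are supported on the same component of $S'$, so $V'=V$ by Lemma 2. The sequence therefore starts and ends at $R$. Since $R$ has finite height over $kS'$, every map in it is an isomorphism by (H1).

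In particular, $u|_Z$ is an isomorphism, so $u$ is a split epimorphism. As $Y$ is indecomposable, $u$ is an isomorphism. This contradicts $Y_a\ne0=X_a$. ∎

## 4. A dimension count

Let $q_A$ be the quadratic form on $K_0(\operatorname{proj}A)_{\mathbb R}$ associated with the bilinear form $([P],[P'])\mapsto\hom(P,P')$. For a map $f\colon P_1\to P_0$ between projectives,
$$
q_A([f])=\hom(P_0,P_0)+\hom(P_1,P_1)-\hom(P_1,P_0)-\hom(P_0,P_1). \tag{2}
$$

The next lemma combines two familiar ideas: rigid presentations are generic (see [DF]), and Tits's dimension count. The proof uses no geometry and works over every field.

**Lemma 3.** *Let $f\colon P_1\to P_0$ be rigid. Suppose that $[f]=[j]$ for a monomorphism $j\colon P_1'\to P_0'$ between projectives. Then $f$ is a monomorphism and $q_A([f])\ge0$.*

*Proof.* Let $K=\ker f$. For a module $X$, put
$$
F(X)=\{\,h|_K : h\in\operatorname{Hom}(P_1,X)\,\}.
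$$
This is an additive subfunctor of $\operatorname{Hom}(K,-)$, so it preserves monomorphisms. Since $P_0\oplus P_1'\cong P_1\oplus P_0'$,
$$
\dim F(P_0)-\dim F(P_1)=\dim F(P_0')-\dim F(P_1')\ge0 .
$$

Every $h\colon P_1\to P_0$ has the form $f\alpha+\beta f$, and then $h|_K=f\circ\alpha|_K$. Hence $F(f)\colon F(P_1)\to F(P_0)$ is surjective. By the inequality above, it is bijective. But it kills the inclusion $K\to P_1$, so $K=0$.

The kernel of the surjection (1) contains $(sf,-fs)$ for every $s\in\operatorname{Hom}(P_0,P_1)$. Since $f$ is a monomorphism, this pair determines $s$. So the kernel has dimension at least $\hom(P_0,P_1)$. By (2), this says that $q_A([f])\ge0$. ∎

**Proposition 4.** *Let $B=A/I$. Suppose that there is a monomorphism $j$ between projective $B$-modules with $q_B([j])<0$. Then $A$ is not g-tame.*

This is the Criterion of §1. Indeed, for a projective resolution $0\to P_1\xrightarrow{j}P_0\to N\to0$ over $B$,
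$$
q_B([j])=\hom(P_0,N)-\hom(P_1,N)=\dim\operatorname{End}_B(N)-\dim\operatorname{Ext}^1_B(N,N).
$$

*Proof.* Let $O\subseteq K_0(\operatorname{proj}B)_{\mathbb R}$ be the open positive orthant for the basis of indecomposable projectives, and put
$$
U=\{\,\theta\in\mathbb Q_{>0}[j]+O : q_B(\theta)<0\,\}.
$$
This set is open and closed under multiplication by positive integers. It is nonempty, since it contains $[j]+\omega$ for all sufficiently small $\omega\in O$.

The linear map $K_0(\operatorname{proj}A)_{\mathbb R}\to K_0(\operatorname{proj}B)_{\mathbb R}$ given by $[P]\mapsto[P/IP]$ is surjective. So the preimage of $U$ has the same three properties.

Suppose that $A$ is g-tame. By (R2), this preimage contains the class of a rigid map $P_1\to P_0$. Its reduction $f\colon P_1/IP_1\to P_0/IP_0$ is rigid, because every map $P_1/IP_1\to P_0/IP_0$ lifts to a map $P_1\to P_0$. Moreover, $[f]\in U$.

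Write $[f]=t[j]+\omega$ with $t\in\mathbb Q_{>0}$ and $\omega\in O$. Then $\omega$ has positive rational coordinates. Clearing denominators gives
$$
[f^{\oplus n}]=m[j]+[P]
$$
for positive integers $m,n$ and a projective $B$-module $P$. The right side is the class of the monomorphism $j^{\oplus m}\oplus(0\to P)$. Lemma 3 gives $n^2q_B([f])\ge0$, which contradicts $[f]\in U$. ∎

## 5. Proof of Theorem B

Let $H=kQ$ with $Q$ wild, let $T$ be a postprojective tilting $H$-module, and let $B=\operatorname{End}_H(T)^{\mathrm{op}}$. By the definition of a tilting module, $\operatorname{Ext}^1(T,T)=0$ and there is an exact sequence
$$
0\to H\to T'\to T''\to0\qquad\text{with }T',T''\in\operatorname{add}T. \tag{3}
$$

We use two textbook facts about path algebras [ARS, Ch. VIII; ASS, Chs. VII–VIII].

* The Euler form $\langle X,Y\rangle=\hom(X,Y)-\dim\operatorname{Ext}^1(X,Y)$ is a bilinear function of dimension vectors, and its quadratic form is the Tits form of $Q$. Since $Q$ is wild, $\langle M,M\rangle<0$ for some module $M$.
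* Indecomposable postprojective modules have no self-extensions. An indecomposable module with a nonzero map to a postprojective module is itself postprojective.

We construct the monomorphism required by Proposition 4.

**Step 1: there is a module $M$ with $\langle M,M\rangle<0$ and $\operatorname{Ext}^1(T,M)=0$.**

Among all modules with $\langle M,M\rangle<0$, choose one with $\hom(M,M)$ minimal. A standard argument shows that $M$ is indecomposable. Suppose that $M=X\oplus Y$ with $X,Y\ne0$. A nonsplit sequence $0\to X\to E\to Y\to0$ would give $\langle E,E\rangle=\langle M,M\rangle$ and
$$
\hom(E,E)\le\hom(E,X)+\hom(E,Y)<\hom(M,X)+\hom(M,Y)=\hom(M,M).
$$
The middle inequality is strict because $\mathrm{id}_X$ does not extend to $E$. Minimality therefore forces $\operatorname{Ext}^1(Y,X)=0$, and likewise $\operatorname{Ext}^1(X,Y)=0$. But then $\langle X,X\rangle+\langle Y,Y\rangle\le\langle M,M\rangle<0$, so $X$ or $Y$ contradicts minimality.

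Thus $M$ is indecomposable. It has self-extensions, so it is not postprojective. Hence $\operatorname{Ext}^1(T,M)\cong D\operatorname{Hom}(M,\tau T)=0$.

**Step 2: there is an exact sequence $0\to L\to T_0\to M\to0$ with $L,T_0\in\operatorname{add}T$.**

This is standard tilting theory, and we include the argument. By (3) and Step 1, every map $H\to M$ extends to $T'$. So $M$ is generated by $T$, and a basis of $\operatorname{Hom}(T,M)$ gives a surjection $T_0=T^r\to M$. Its kernel $L$ satisfies $\operatorname{Ext}^1(T,L)=0$, because $\operatorname{Hom}(T,T_0)\to\operatorname{Hom}(T,M)$ is onto and $\operatorname{Ext}^1(T,T_0)=0$.

The same construction applied to $L$ gives an exact sequence $0\to L'\to T_1\to L\to0$ with $T_1\in\operatorname{add}T$ and $\operatorname{Ext}^1(T,L')=0$. Since $H$ is hereditary and $L\subseteq T_0$, the space $\operatorname{Ext}^1(L,L')$ is a quotient of $\operatorname{Ext}^1(T_0,L')=0$. So this sequence splits, and $L\in\operatorname{add}T$.

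**Step 3: conclusion.**

The functor $\operatorname{Hom}_H(T,-)$ is left exact and restricts to an equivalence $\operatorname{add}T\to\operatorname{proj}B$. It therefore sends $L\to T_0$ to a monomorphism $j$ between projective $B$-modules. On $\operatorname{add}T$ the Euler form equals $\hom$. So (2) and bilinearity give
$$
q_B([j])=\langle T_0,T_0\rangle+\langle L,L\rangle-\langle L,T_0\rangle-\langle T_0,L\rangle=\langle M,M\rangle<0 .
$$
By Proposition 4, no algebra having $B$ as a factor algebra is g-tame. This includes $B$ itself. ∎

## 6. Proof of Corollary C

Let $k$ be algebraically closed. As in [BGR], tame algebras include the representation-finite ones, and we use two published theorems.

* **Plamondon–Yurikusa [PY].** Every tame algebra is g-tame.
* **Leszczyński [Le, Theorem 1.4].** If $kS$ is not tame, then its universal Galois covering has a convex subcategory that is a wild concealed algebra.

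The first gives one implication. For the other, let $S$ be simply connected and suppose that $kS$ is not tame. Then $kS$ is its own universal covering, so $kC$ is wild concealed for some convex subposet $C\subseteq S$. By convexity, $kC\cong kS/(e_x:x\notin C)$. Hence $kS$ is not g-tame, by Theorem B. ∎

## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014), 415–452.

[AHMW] T. Aihara, T. Honma, K. Miyamoto, Q. Wang, *Report on the finiteness of silting objects*, arXiv:2002.08534.

[ARS] M. Auslander, I. Reiten, S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

[ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, Vol. 1, Cambridge University Press, 2006.

[BGR] E. D. Børve, J. F. Grevstad, E. S. Rundsveen, *τ-tilting finiteness and g-tameness: Incidence algebras of posets and concealed algebras*, arXiv:2407.17965.

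[BL] R. Bautista, F. Larrión, *Auslander–Reiten quivers for certain algebras of finite representation type*, J. London Math. Soc. (2) 26 (1982), 43–52.

[Bo] K. Bongartz, *A criterion for finite representation type*, Math. Ann. 269 (1984), 1–12.

[DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015), 210–237.

[DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. (2019), 852–892.

[Hi] L. Hille, *On the volume of a tilting module*, Abh. Math. Sem. Univ. Hamburg 76 (2006), 261–277.

[HU] D. Happel, L. Unger, *Factors of wild, concealed algebras*, Math. Z. 201 (1989), 477–483.

[HV] D. Happel, D. Vossieck, *Minimal algebras of infinite representation type with preprojective component*, Manuscripta Math. 42 (1983), 221–243.

[Le] Z. Leszczyński, *Representation-tame incidence algebras of finite posets*, Colloq. Math. 96 (2003), 293–305.

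[Lo] M. Loupias, *Indecomposable representations of finite ordered sets*, Lecture Notes in Math. 488, Springer, 1975, 201–209.

[M] K. Mousavand, *τ-tilting finiteness of biserial algebras*, Algebr. Represent. Theory 26 (2023), 2485–2522.

[PY] P.-G. Plamondon, T. Yurikusa, *Tame algebras have dense g-vector fans* (with an appendix by B. Keller), Int. Math. Res. Not. (2023), 2701–2747.

[W] Q. Wang, *On τ-tilting finite simply connected algebras*, Tsukuba J. Math. 46 (2022), 1–37.

[Y] T. Yurikusa, *Acyclic cluster algebras with dense g-vector fans*, Adv. Stud. Pure Math. 88 (2023), 437–459.
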